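\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\s{\subseteq}
\newcommand\sq{\sqsubseteq}
\newcommand\br{\blacktriangleright}
\renewcommand\restriction{\mathbin\upharpoonright}
\DeclareMathOperator\cf{cf}
\DeclareMathOperator\otp{otp}
\DeclareMathOperator\acc{acc}
\DeclareMathOperator\nacc{nacc}
\DeclareMathOperator\ssup{ssup}
\DeclareMathOperator\cg{CG}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\gch{\textsf{\textup{GCH}}}
\newcommand\ns{\textup{NS}}
\setlist[enumerate,1]{label={(\roman*)}}

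\title{Relative club guessing at the critical cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Inamdar and Rinot proved that for a successor cardinal $\lambda$, some $C$-sequence of minimal ordertype over $E^{\lambda^+}_\lambda$ guesses clubs at stationarily many positions, relative to the set $E^{\lambda^+}_\lambda$. We prove in $\zfc$ that the guessing may be taken relative to any nonreflecting stationary set. If $\lambda^+$ is not weakly compact in $L$, it may be taken relative to any stationary set, and in blocks of any length below $\lambda$. Under this hypothesis, Shelah's question on guessing two consecutive points therefore has a positive answer, contrary to a consistency result reported in the literature.

For $\lambda$ inaccessible, we determine what remains of the Inamdar--Rinot theorem, and show that a negative answer to Shelah's question is consistent with $\gch$. We also remove the hypothesis $\lambda\ge\beth_\omega$ from their theorem on coherent guessing sequences.
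\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $\lambda$ be a regular uncountable cardinal. A \emph{$\lambda$-bounded $C$-sequence} over $E^{\lambda^+}_\lambda:=\{\delta<\lambda^+\mid\cf(\delta)=\lambda\}$ assigns to each $\delta$ in this set a club $C_\delta\s\delta$ of ordertype $\lambda$. Write $C_\delta(i)$ for its $i^{\text{th}}$ element. Any club in $\delta$ contains $C_\delta(i)$ for club many $i$, so a guess is informative only when it is made at a successor position.

Shelah found two ways of making such guesses in $\zfc$. By \cite[Claim~2.4]{Sh365}, there is a sequence such that for every club $D\s\lambda^+$, some $\delta$ has unboundedly many $i$ with $C_\delta(i+1)\in D\cap E^{\lambda^+}_\lambda$. By \cite[\S3]{Sh413}, one can have stationarily many $i$ if the demand on the cofinality is dropped. The first main theorem of Inamdar and Rinot achieves both at once.

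\begin{fact}[{\cite[Theorem~A]{IR}}]\label{factIR}
If $\lambda$ is a successor cardinal, then there is a $\lambda$-bounded $C$-sequence over $E^{\lambda^+}_\lambda$ such that for every club $D\s\lambda^+$, for some $\delta$, the set $\{i<\lambda\mid C_\delta(i+1)\in D\cap E^{\lambda^+}_\lambda\}$ is stationary.
\end{fact}

One may try to change the target set $E^{\lambda^+}_\lambda$, to allow $\lambda$ to be a limit cardinal, or to guess more than one point at a time. Concerning the target, Shelah proved that guessing relative to any nonreflecting stationary set is possible (see \cite[Theorem~3.27]{IR}), but that theorem has no bound on the ordertypes and gives only unboundedly many correct guesses. Concerning the number of points, he asked the following.

\begin{question}[{\cite[Question~5.4]{Sh666}}]\label{qSh}
Is there a $\lambda$-bounded $C$-sequence over $E^{\lambda^+}_\lambda$ such that for every club $D\s\lambda^+$, for some $\delta$, the set
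$$\{i<\lambda\mid C_\delta(i+1)\in D\ \&\ C_\delta(i+2)\in D\}$$
is stationary?
\end{question}

Shelah points out that under $\gch$ such a sequence yields a $\lambda^+$-Souslin tree. For successor $\lambda$, \cite[Theorem~E]{IR} reduces the question to that of guessing relative to $E^{\lambda^+}_{<\lambda}$. A consistent negative answer is attributed there to Asper\'o \cite{Asp} (but see Remark~\ref{rmkAsp} below), and the consistency of a negative answer with $\gch$ is recorded as open.

\subsection{The results}
Say that $T\s\lambda^+$ is \emph{$\lambda$-nonreflecting} iff $T\cap\delta$ is nonstationary in $\delta$ for every $\delta\in E^{\lambda^+}_\lambda$. All subsets of $E^{\lambda^+}_\lambda$ are $\lambda$-nonreflecting, so Fact~\ref{factIR} is one instance of the following theorem of $\zfc$.\footnote{In \cite[Corollary~6.1(1)]{IR} the target is displayed as an arbitrary stationary subset of $E^{\lambda^+}_\lambda$. The proof given there, from Fact~3.25 and Theorem~6.11 of that paper, yields the target $E^{\lambda^+}_\lambda$.}

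\begin{mainthm}\label{thmA}
Let $\lambda$ be regular and uncountable, and let $T\s\lambda^+$ be stationary and $\lambda$-nonreflecting. There is a $\lambda$-bounded $C$-sequence over $E^{\lambda^+}_\lambda$ such that for every club $D\s\lambda^+$, for some $\delta$, stationarily many $i<\lambda$ satisfy
$$C_\delta(i+1)\in D\cap\big(T\cup\{\gamma\mid i<\cf(\gamma)<\lambda\}\big).$$
In particular, if $\lambda$ is a successor cardinal, then for this $\delta$ the set $\{i<\lambda\mid C_\delta(i+1)\in D\cap T\}$ is stationary.
\end{mainthm}

A small amount of incompactness removes all restrictions on the target, and gives long blocks of correct guesses. No cardinal arithmetic is assumed.

\begin{mainthm}\label{thmB}
Let $\lambda$ be an infinite successor cardinal, and assume one of the following:
\begin{enumerate}
\item some stationary subset of $E^{\lambda^+}_{<\lambda}$ is $\lambda$-nonreflecting;
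\item $\square(\lambda^+,{<}\lambda)$ holds.
\end{enumerate}
Then for every stationary $T\s\lambda^+$ and every ordinal $\sigma<\lambda$, there is a $\lambda$-bounded $C$-sequence over $E^{\lambda^+}_\lambda$ such that for every club $D\s\lambda^+$, for some $\delta$, the set
$$\{i<\lambda\mid \forall j<\sigma\ [C_\delta(i+j+1)\in D\cap T]\}$$
is stationary.
\end{mainthm}

In the notation of \cite{IR}, this is $\cg_\lambda(E^{\lambda^+}_\lambda,T,\sigma,\langle\ns_\delta\mid\delta\in E^{\lambda^+}_\lambda\rangle)$. Recall that $\square(\lambda^+)$, and hence Clause~(ii), holds unless $\lambda^+$ is weakly compact in $L$ (see \cite[\S1]{Tod}). So a negative answer to Question~\ref{qSh} at a successor cardinal has at least the consistency strength of a weakly compact cardinal.

\begin{remark}\label{rmkAsp}
Theorem~\ref{thmB} contradicts \cite[Theorem~1.6]{Asp} in the form in which that result is quoted and applied in \cite{IR}. According to \cite[Remark~6.12]{IR}, it provides a model with a nonreflecting stationary subset of $E^{\aleph_2}_{\aleph_0}$ in which no $\omega_1$-bounded $C$-sequence over $E^{\aleph_2}_{\aleph_1}$ guesses two consecutive points. By Theorem~\ref{thmB}(i), there is no such model. We rely on \cite{IR} for the statement of Asper\'o's theorem, and have not located a faulty step in its proof. The proof of Theorem~\ref{thmB}(i) rests on Lemmas \ref{key}, \ref{spread}, \ref{select}, \ref{convert} and~\ref{blocks}, which use only the basic theory of stationary sets.
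\end{remark}

At an inaccessible, Theorem~\ref{thmA} with $T=E^{\lambda^+}_\lambda$ guesses one point at position $i+1$, of cofinality at least $|i|^+$. Both the number of points and the cofinality are best possible.

\begin{mainthm}\label{thmC}
Assume $\gch$, and let $\lambda$ be inaccessible. There is a forcing extension with the same cofinalities and the same $\lambda$-sequences of ordinals, in which $\gch$ and the following hold.

For every $\lambda$-bounded $C$-sequence over $E^{\lambda^+}_\lambda$, there is a club $D\s\lambda^+$ such that for every $\delta\in E^{\lambda^+}_\lambda$, for club many $i<\lambda$, the set $D\cap\{C_\delta(j)\mid i<j<i+i\}$ is either empty or consists of a single ordinal of cofinality $|i|^+$.
\end{mainthm}

Thus Fact~\ref{factIR} can fail at an inaccessible, and a negative answer to Question~\ref{qSh} is consistent with $\gch$. The same model answers \cite[Question~6.6]{IR} negatively. The closest earlier result we know of is Shelah's \cite[\S A.2]{Sh587}, where guessing at points of small cofinality is destroyed, with $\gch$ preserved, over a part of $E^{\lambda^+}_\lambda$ whose relative complement is stationary.

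Finally, one of our lemmas extends \cite[Theorem~B]{IR} from $\lambda\ge\beth_\omega$ to all uncountable cardinals.

\begin{mainthm}\label{thmD}
Let $\lambda$ be any uncountable cardinal for which $\square(\lambda^+)$ holds, and let $R,T\s\lambda^+$ be stationary. There is an $\sq^*$-coherent $C$-sequence $\langle C_\delta\mid\delta<\lambda^+\rangle$ such that for every club $D\s\lambda^+$, some nonzero $\delta\in R$ satisfies $\sup(\nacc(C_\delta)\cap D\cap T)=\delta$.
\end{mainthm}

\subsection{Organization of this paper}
Section~\ref{secwarm} contains the main new idea behind Theorems \ref{thmA} and~\ref{thmB}, a way of obtaining small ordertypes by minimizing the length of a walk. In Section~\ref{secideals} we pass to the nonstationary ideal and prove Theorem~\ref{thmA}. Section~\ref{secsquare} deals with square sequences and proves Theorem~\ref{thmD}. Theorem~\ref{thmB} is proved in Section~\ref{secblocks}, and Theorem~\ref{thmC} in Section~\ref{secforcing}.

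\subsection{Notation and conventions}
Unless we say otherwise, $\lambda$ is regular and uncountable. We always write $\kappa:=\lambda^+$ and $S:=E^\kappa_\lambda$. For a set of ordinals $A$, let $\overline A$ be the set of suprema of nonempty subsets of $A$, and let $\ssup(A):=\sup\{\alpha+1\mid\alpha\in A\}$. Let $\acc(A):=\{\alpha\in A\mid\sup(A\cap\alpha)=\alpha>0\}$ and $\nacc(A):=A\setminus\acc(A)$. We write $A\sq B$ when $A$ is an initial segment of $B$. Two sets \emph{agree near} a limit ordinal $\delta$ iff they have the same intersection with $[\beta,\delta)$ for some $\beta<\delta$. A $C$-sequence over $\kappa$ is \emph{$\sq^*$-coherent} iff $C_\delta$ and $C_\gamma$ agree near $\gamma$ whenever $\gamma\in\acc(C_\delta)$.

A \emph{filter} over $\kappa$ is always proper and contains all final segments of $\kappa$.

We fix $\langle e_\gamma\mid\gamma<\kappa\rangle$ with $e_0=\emptyset$, $e_{\gamma+1}=\{\gamma\}$, and $e_\gamma$ a club in $\gamma$ of ordertype $\cf(\gamma)$ for limit $\gamma>0$. Note that $e_\gamma\setminus\xi\neq\emptyset$ whenever $\xi<\gamma$. We also fix surjections $g_\gamma:\lambda\rightarrow\gamma$ for $0<\gamma<\kappa$.

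\section{Warming up: short ladders}\label{secwarm}
It will be useful to guess the members of an arbitrary filter, rather than just clubs. We start from a family of guesses whose ordertypes may be large.

\begin{defn}
A family $\mathcal N\s\mathcal P(\kappa)$ is \emph{sparse} iff for every $\delta\in S$:
\begin{enumerate}
\item $N\cap\delta$ is nonstationary in $\delta$ for every $N\in\mathcal N$;
\item there is $\mathcal N_\delta\in[\mathcal N]^{<\lambda}$ such that every member of $\mathcal N$ agrees near $\delta$ with a member of $\mathcal N_\delta$.
\end{enumerate}
It \emph{hits} a filter $\mathcal F$ iff for every $Y\in\mathcal F$ there is $N\in\mathcal N$ with $|N\cap Y|\ge\lambda$.
\end{defn}

For example, if $T\in\mathcal F$ is $\lambda$-nonreflecting, then $\{T\}$ is sparse and hits $\mathcal F$.

\begin{defn}
A \emph{ladder system} is a sequence $\langle L_\delta\mid\delta\in S\rangle$ such that $L_\delta$ is a nonstationary subset of $\delta$ and $|L_\delta\cap\beta|<\lambda$ for all $\beta<\delta$. We allow $L_\delta$ to be bounded. The system \emph{catches} $\mathcal F$ iff for every $Y\in\mathcal F$ there is $\delta\in S$ with $\sup(L_\delta\cap Y)=\delta$.
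\end{defn}

The set $X^\gamma_n$ in the next proof collects the ordinals that Todor\v{c}evi\'c's walk \cite{Tod} from $\gamma$ reaches within $n$ steps. No knowledge of walks is needed.

\begin{lemma}\label{key}
Suppose that a sparse family $\mathcal N$ hits a countably complete filter $\mathcal F$ over $\kappa$. Then $\mathcal F$ is caught by a ladder system consisting of subsets of $\bigcup\mathcal N$.
\end{lemma}
\begin{proof}
For $\gamma<\kappa$, define subsets of $\gamma$ by $X^\gamma_0:=\emptyset$ and
$$X^\gamma_{n+1}:=e_\gamma\cup\bigcup\{X^\eta_n\setminus\sup(e_\gamma\cap\eta)\mid\eta\in e_\gamma\}.$$
Then $\gamma=\bigcup_{n<\omega}X^\gamma_n$, by induction on $\gamma$. Indeed, given $\xi<\gamma$, let $\eta:=\min(e_\gamma\setminus\xi)$. If $\eta=\xi$, then $\xi\in X^\gamma_1$. Otherwise $\sup(e_\gamma\cap\eta)\le\xi<\eta$ and $\xi\in X^\eta_n$ for some $n$, so that $\xi\in X^\gamma_{n+1}$.

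Call $n<\omega$ \emph{small} iff there is $Y\in\mathcal F$ such that
$$|X^\gamma_n\cap N\cap Y|<\lambda\quad\text{for all }\gamma<\kappa\text{ and }N\in\mathcal N.$$
Clearly $0$ is small. If every $n$ were small, the intersection $Y\in\mathcal F$ of the witnesses would satisfy $|\gamma\cap N\cap Y|<\lambda$ for all $\gamma<\kappa$ and $N\in\mathcal N$, because $\cf(\lambda)>\omega$. This is impossible, as $\mathcal N$ hits $\mathcal F$. So fix a small $n$, with a witness $Z\in\mathcal F$, such that $n+1$ is not small.

\begin{claim}
Let $\gamma<\kappa$, $N\in\mathcal N$ and $A:=X^\gamma_{n+1}\cap N\cap Z$. If $\gamma\notin S$, then $|A|<\lambda$. If $\gamma\in S$, then $|A\cap\beta|<\lambda$ for every $\beta<\gamma$.
\end{claim}
\begin{proof}
By the choice of $Z$, each $\eta\in e_\gamma$ contributes fewer than $\lambda$ points to $A$. This settles the first case, in which $|e_\gamma|<\lambda$. In the second, we may assume that $\beta\in e_\gamma$. Then an $\eta\in e_\gamma$ above $\beta$ contributes nothing below $\beta$, and $|e_\gamma\cap(\beta+1)|<\lambda$.
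\end{proof}

For $\delta\in S$, put $L_\delta:=X^\delta_{n+1}\cap Z\cap\bigcup\mathcal N_\delta$. As $|\mathcal N_\delta|<\lambda=\cf(\delta)$, sparseness and the claim show that this is a ladder system.

Let $Y\in\mathcal F$. Since $n+1$ is not small, there are $\delta<\kappa$ and $N\in\mathcal N$ for which $X^\delta_{n+1}\cap N\cap Z\cap Y$ has size $\lambda$. By the claim, $\delta\in S$ and this set is cofinal in $\delta$. As $N$ agrees near $\delta$ with a member of $\mathcal N_\delta$, we get $\sup(L_\delta\cap Y)=\delta$.
\end{proof}

The proof has no control over which $\delta\in S$ does the catching. This is why our sequences are indexed by all of $E^{\lambda^+}_\lambda$.

\section{Moving to the nonstationary ideal}\label{secideals}
In this section we turn a ladder system into a $C$-sequence that guesses at stationarily many positions. The intermediate objects are as follows.

\begin{defn}
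An \emph{array} is a sequence $\vec F=\langle F_\delta(i)\mid\delta\in S,\ i<\lambda\rangle$ such that $F_\delta(i)$ is a subset of the interval $(e_\delta(i),\delta)$ of size less than $\lambda$.
\begin{itemize}
\item $\vec F$ \emph{guesses} a filter $\mathcal F$ iff for every $Y\in\mathcal F$ there is $\delta\in S$ for which $\{i<\lambda\mid F_\delta(i)\cap Y\neq\emptyset\}$ is stationary.
\item $\vec F$ is \emph{narrow} iff for every $\delta\in S$, $|F_\delta(i)|\le|i|$ for all large $i<\lambda$.
\end{itemize}
\end{defn}

If $\lambda$ is a successor cardinal, then every array is narrow. The next two lemmas adapt to filters the arguments of \cite[Lemma~6.3 and Theorem~6.11]{IR}, the first of which goes back to \cite{Sh413}.

\begin{lemma}\label{spread}
If a ladder system $\langle L_\delta\mid\delta\in S\rangle$ catches a countably complete filter $\mathcal F$, then $\mathcal F$ is guessed by an array with $F_\delta(i)\s L_\delta$ for all $\delta$ and $i$.
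\end{lemma}
\begin{proof}
Suppose not. For $\delta\in S$, choose a club $c^0_\delta\s\{i<\lambda\mid e_\delta(i)\notin L_\delta\}$. Given clubs $\langle c^n_\delta\mid\delta\in S\rangle$, define an array by
$$F^n_\delta(i):=L_\delta\cap\big(e_\delta(i),\,e_\delta(\min(c^n_\delta\setminus(i+1)))\big).$$
As it does not guess $\mathcal F$, there are $Y_n\in\mathcal F$ and clubs $c^{n+1}_\delta\s c^n_\delta$ such that $F^n_\delta(i)\cap Y_n=\emptyset$ for all $\delta\in S$ and $i\in c^{n+1}_\delta$.

Let $Y:=\bigcap_{n<\omega}Y_n$, and pick $\delta$ with $\sup(L_\delta\cap Y)=\delta$. Pick $\xi\in L_\delta\cap Y$ above $e_\delta(\min(\bigcap_{n<\omega}c^n_\delta))$, and let $i_n:=\max\{i\in c^n_\delta\mid e_\delta(i)\le\xi\}$. Since $i_n\in c^0_\delta$, we have $e_\delta(i_n)\neq\xi$. So $\xi\in F^n_\delta(i_n)\cap Y_n$, and hence $i_n\notin c^{n+1}_\delta$. Thus $i_{n+1}<i_n$ for all $n$, which is absurd.
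\end{proof}

\begin{lemma}\label{select}
If a narrow array $\vec F$ guesses a $\kappa$-complete filter $\mathcal F$, then so does an array $\vec G$ with $G_\delta(i)\s F_\delta(i)$ and $|G_\delta(i)|\le1$ for all $\delta$ and $i$.
\end{lemma}
\begin{proof}
By emptying boundedly many entries for each $\delta$, we may assume that there are injections $\pi_{\delta,i}:F_\delta(i)\rightarrow i$. For $j<\lambda$, let $G^j_\delta(i):=\pi_{\delta,i}^{-1}\{j\}$. Suppose that for every $j$, some $Y_j\in\mathcal F$ witnesses that $\vec{G^j}$ does not guess $\mathcal F$. Let $Y:=\bigcap_{j<\lambda}Y_j$, and pick $\delta$ such that $F_\delta(i)$ meets $Y$ for stationarily many $i$. By Fodor's lemma, there is a single $j$ such that $G^j_\delta(i)$ meets $Y$ for stationarily many $i$. This contradicts $Y\s Y_j$.
\end{proof}

\begin{lemma}\label{convert}
For every array $\vec F$ there is a $\lambda$-bounded $C$-sequence over $S$ such that for every $\delta\in S$, for club many $i<\lambda$,
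$$C_\delta(i+j+1)\in F_\delta(i)\quad\text{whenever }j+1<1+\otp(F_\delta(i)).$$
\end{lemma}
\begin{proof}
Fix $\delta$. Each $F_\delta(i)$ is bounded in $\delta$, so there is a club $c\s\lambda$ such that $F_\delta(i')\s e_\delta(i)$ whenever $i'<i\in c$. Let $C_\delta$ be the closure in $\delta$ of $\bigcup_{i\in c}(\{e_\delta(i)\}\cup F_\delta(i))$. Its proper initial segments have size less than $\lambda$, so its ordertype is $\lambda$. Hence $C_\delta(i)=e_\delta(i)$ for club many $i\in c$. For such an $i$, the set $\{e_\delta(i)\}\cup\overline{F_\delta(i)}$ is an initial segment of $C_\delta\setminus e_\delta(i)$. It has ordertype at least $1+\otp(F_\delta(i))$, and its elements at successor positions belong to $F_\delta(i)$.
\end{proof}

When $\lambda$ is a limit cardinal, one more step is needed to make the array narrow. It is modelled on Shelah's proof of \cite[Claim~2.4]{Sh365}. For $T\s\kappa$ and $i<\lambda$, write $T_i:=T\cup\{\gamma<\kappa\mid i<\cf(\gamma)<\lambda\}$.

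\begin{lemma}\label{narrow}
If an array $\vec F$ of subsets of $T$ guesses the club filter, then so does a narrow array $\vec G$ with $G_\delta(i)\s T_i$ for all $\delta$ and $i$.
\end{lemma}
\begin{proof}
Suppose not. Let $K_\delta(i):=\overline{F_\delta(i)}$, and note that each of its elements is in $T$ or has cofinality less than $\lambda$. We define sets $W^n_\delta(i)\s K_\delta(i)$ that increase with $n<\omega$ and have size at most $|i|$ for infinite $i$.

Let $W^0_\delta(i):=\{\max(K_\delta(i))\}$, or $\emptyset$ if $K_\delta(i)$ is empty. At stage $n$, the narrow array with entries $W^n_\delta(i)\cap T_i$ fails to guess the club filter, and we fix a club $D_n$ witnessing this. Put
$$P^n_\delta(i):=W^n_\delta(i)\cup\bigcup\{e_\gamma\mid\gamma\in W^n_\delta(i),\ \cf(\gamma)\le i\}.$$
Obtain $W^{n+1}_\delta(i)$ from $W^n_\delta(i)$ by adding, for each $\zeta\in P^n_\delta(i)$, the maximum of $K_\delta(i)\cap D_n\cap(\zeta+1)$, provided that this closed set is nonempty.

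As $\vec F$ guesses the club filter, we can find $\delta\in S$, an infinite $i<\lambda$ and $\xi\in F_\delta(i)\cap\bigcap_{n<\omega}D_n$ such that $W^n_\delta(i)\cap T_i\cap D_n=\emptyset$ for every $n$. Let $\gamma:=\min((\bigcup_{n<\omega}W^n_\delta(i))\setminus\xi)$, and fix $n$ with $\gamma\in W^n_\delta(i)$.

The point added for $\zeta:=\gamma$ lies in $D_n\cap[\xi,\gamma]$, so it is $\gamma$. Thus $\gamma\in D_n$, and hence $\gamma\notin T_i$. It follows that $\gamma>\xi$ and $\cf(\gamma)\le i$. But then the point added for $\zeta:=\min(e_\gamma\setminus\xi)$ lies in $[\xi,\gamma)$, contrary to the minimality of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The sparse family $\{T\}$ hits the filter generated by $T$ and the clubs. By Lemmas \ref{key} and~\ref{spread}, an array of subsets of $T$ guesses this filter, and so it guesses the club filter. By Lemmas \ref{narrow} and~\ref{select}, the club filter is guessed by an array $\vec G$ with $G_\delta(i)\s T_i$ and $|G_\delta(i)|\le1$. Now apply Lemma~\ref{convert} to $\vec G$, with $j=0$.

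If $\lambda=\mu^+$, then $T_i=T$ for all $i\ge\mu$, and the last assertion follows.
\end{proof}

\section{Coherent sequences}\label{secsquare}
Our aim here is to show that, given a square sequence, every $\kappa$-complete filter is hit by a sparse family.

A \emph{coherent sequence of width ${<}\mu$} is a sequence $\langle\mathcal C_\alpha\mid\alpha<\kappa\rangle$ with $\mathcal C_0=\{\emptyset\}$ and $\mathcal C_{\alpha+1}=\{\{\alpha\}\}$, such that for every limit $\alpha>0$:
\begin{itemize}
\item $\mathcal C_\alpha$ is a nonempty family of fewer than $\mu$ clubs in $\alpha$;
\item $C\cap\gamma\in\mathcal C_\gamma$ for all $C\in\mathcal C_\alpha$ and $\gamma\in\acc(C)$.
\end{itemize}
The principle $\square(\kappa,{<}\mu)$ provides such a sequence for which no club $D\s\kappa$ satisfies $D\cap\gamma\in\mathcal C_\gamma$ for all $\gamma\in\acc(D)$. The case $\mu=2$ is $\square(\kappa)$.

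\begin{fact}[Brodsky--Rinot, {\cite[Lemma~2.5]{BR}}]\label{factBR}
Suppose that $\kappa\ge\aleph_2$ is regular, $\mu<\kappa$, $\square(\kappa,{<}\mu)$ holds, and $R\s\kappa$ is stationary. Then there is a coherent sequence of width ${<}\mu$ such that for every club $D\s\kappa$, some $\beta\in R$ satisfies $\sup(\nacc(C)\cap D)=\beta$ for all $C\in\mathcal C_\beta$.
\end{fact}

Following \cite[Lemma~3.13]{IR}, we improve this sequence by inserting points into the gaps of its clubs. There, the points are supplied by an arithmetic hypothesis. Here they are chosen using a member of the filter, which is then stabilized.

\begin{lemma}\label{insert}
Let $\lambda$ be an uncountable cardinal, possibly singular, and let $\kappa=\lambda^+$. Suppose that $2\le\mu\le\cf(\lambda)$, $\square(\kappa,{<}\mu)$ holds, and $\mathcal F$ is a $\kappa$-complete filter over $\kappa$. Then there is a coherent sequence of width ${<}\mu$ such that for every $Y\in\mathcal F$, cofinally many limit $\beta<\kappa$ satisfy $\sup(\nacc(C)\cap Y)=\beta$ for all $C\in\mathcal C_\beta$.
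\end{lemma}
\begin{proof}
Let $\nu:=\aleph_0$ if $\cf(\lambda)>\omega$, and $\nu:=\aleph_1$ otherwise. So $\nu<\lambda$ and $\nu\neq\cf(\lambda)$. Let $\langle\mathcal C_\alpha\mid\alpha<\kappa\rangle$ be given by Fact~\ref{factBR} for $R:=E^\kappa_\nu$. Fix an increasing sequence of ordinals $\langle\lambda_i\mid i<\cf(\lambda)\rangle$ cofinal in $\lambda$, and write $A^\gamma_i:=g_\gamma[\lambda_i]$.

For $i<\cf(\lambda)$, $Z\in\mathcal F$ and a club $C$ in a limit ordinal below $\kappa$, obtain $\Phi_{i,Z}(C)$ from $C$ by adding, for each nonzero $\gamma\in\nacc(C)$, the point
$$\min\big((A^\gamma_i\cap Z)\setminus\ssup(C\cap\gamma)\big),$$
if it exists. At most one point enters each gap of $C$. So $\Phi_{i,Z}(C)$ is a club in $\sup(C)$ with the same accumulation points as $C$, and $\Phi_{i,Z}(C)\cap\gamma=\Phi_{i,Z}(C\cap\gamma)$ for $\gamma\in\acc(C)$. Hence applying $\Phi_{i,Z}$ at all limit levels gives a coherent sequence of width ${<}\mu$.

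Say that $Y\in\mathcal F$ \emph{defeats} $(i,Z)$ iff for every $\beta\in E^\kappa_\nu$ there is $C\in\mathcal C_\beta$ with $\sup(\nacc(\Phi_{i,Z}(C))\cap Y)<\beta$. As $\mathcal F$ contains the final segments, it suffices to find an undefeated pair. If there is none, we can build a decreasing sequence $\langle Z_j\mid j\le\lambda\rangle$ in $\mathcal F$ such that $Z_{j+1}$ defeats $(i,Z_j)$ for all $i<\cf(\lambda)$ and $j<\lambda$.

Pick $\beta\in E^\kappa_\nu$ such that for every $C\in\mathcal C_\beta$ there is a set $\Gamma_C\s\nacc(C)$ of limit points of $Z_\lambda$ which is cofinal in $\beta$ and has ordertype $\nu$. For each $\gamma\in\Gamma_C$,
\begin{equation}\label{eqgap}
(A^\gamma_i\cap Z_\lambda)\setminus\ssup(C\cap\gamma)\neq\emptyset
\end{equation}
holds for all large $i<\cf(\lambda)$. Since $\nu\neq\cf(\lambda)$, a single $i$ satisfies \eqref{eqgap} for cofinally many $\gamma\in\Gamma_C$. Since $|\mathcal C_\beta|<\cf(\lambda)$, we may fix an $i$ that does so for every $C\in\mathcal C_\beta$.

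The set $A:=\bigcup\{A^\gamma_i\mid C\in\mathcal C_\beta,\ \gamma\in\Gamma_C\}$ has size less than $\lambda$, so $A\cap Z_j=A\cap Z_{j+1}$ for some $j<\lambda$. For every $C\in\mathcal C_\beta$, the points that $\Phi_{i,Z_j}$ adds for the members of $\Gamma_C$ are cofinal in $\beta$ and lie in $A\cap Z_j\s Z_{j+1}$. So $Z_{j+1}$ does not defeat $(i,Z_j)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Say that a $C$-sequence over $\kappa$ \emph{works on $R$} iff for every club $D$, some nonzero $\delta\in R$ has $\sup(\nacc(C_\delta)\cap D\cap T)=\delta$. By \cite[Theorem~3.18]{IR}, if $\kappa\ge\aleph_2$ is regular and some $\sq^*$-coherent $C$-sequence works on $\kappa$, then for every stationary $R\s\kappa$ some $\sq^*$-coherent $C$-sequence works on $R$. A sequence that works on $\kappa$ is provided by Lemma~\ref{insert}, with $\mu=2$ and the filter generated by $T$ and the clubs.
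\end{proof}

From now on, $\lambda$ is regular again.

\begin{lemma}\label{squaresparse}
If $\square(\kappa,{<}\lambda)$ holds, then every $\kappa$-complete filter $\mathcal F$ over $\kappa$ is hit by a sparse family.
\end{lemma}
\begin{proof}
Let $\langle\mathcal C_\alpha\mid\alpha<\kappa\rangle$ be given by Lemma~\ref{insert} with $\mu=\lambda$, and choose $C_\alpha\in\mathcal C_\alpha$ for each $\alpha$. By recursion on $\alpha$, define for $C\in\mathcal C_\alpha$ a subset of $\alpha$:
$$N(C):=\nacc(C)\cup\bigcup\{N(C_\eta)\setminus\ssup(C\cap\eta)\mid\eta\in\nacc(C)\}.$$
Note that $N(C)\cap C=\nacc(C)$.

\begin{claim}
If $C\in\mathcal C_\alpha$ and $\gamma\le\alpha$ is a nonzero limit ordinal, then $N(C)$ agrees near $\gamma$ with $N(C')$ for some $C'\in\mathcal C_\gamma$.
\end{claim}
\begin{proof}
We use induction on $\alpha$.

$\br$ If $\gamma=\alpha$ or $\gamma\in\acc(C)$, then $C\cap\gamma\in\mathcal C_\gamma$ and $N(C)\cap\gamma=N(C\cap\gamma)$.

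$\br$ Otherwise $C\cap\gamma$ is bounded in $\gamma$, and $\eta:=\min(C\setminus\gamma)$ is in $\nacc(C)$. The sets $N(C)$ and $N(C_\eta)$ coincide on the interval $[\ssup(C\cap\gamma),\eta)$, so they agree near $\gamma$. As $\gamma\le\eta<\alpha$, the induction hypothesis applies to $C_\eta$.
\end{proof}

Let $\mathcal N:=\{N(C)\mid\alpha<\kappa,\ C\in\mathcal C_\alpha\}$. For $\delta\in S$, let $\mathcal N_\delta:=\{\emptyset\}\cup\{N(C)\mid C\in\mathcal C_\delta\}$. By the claim, every member of $\mathcal N$ agrees near $\delta$ with a member of $\mathcal N_\delta$. The members of $\mathcal N_\delta$ are nonstationary in $\delta$, since $N(C)$ avoids $\acc(C)$. So $\mathcal N$ is sparse.

Given $Y\in\mathcal F$, let $B$ be the cofinal set of limit ordinals $\beta$ provided by Lemma~\ref{insert}. Pick $\delta\in S$ with $\sup(B\cap\delta)=\delta$. By the claim, $N(C_\delta)\cap Y\cap\beta$ is cofinal in $\beta$ for every $\beta\in B\cap\delta$. Hence $N(C_\delta)\cap Y$ is cofinal in $\delta$, and has size $\lambda$.
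\end{proof}

\section{Guessing in blocks}\label{secblocks}
To guess a block of points, we guess one ordinal of small cofinality that carries a correct block below it. The ordinals that do so will generate our filter. The following lemma is a variation on \cite[Proposition~2.21]{IR}.

\begin{lemma}\label{blocks}
Let $R\s E^\kappa_{<\lambda}$ be a stationary set of nonzero limit ordinals, let $T\s\kappa$ be stationary, and let $\sigma<\lambda$. There are sets $B_\xi\in[T\cap\xi]^{<\lambda}$, for $\xi\in R$, such that for every club $D\s\kappa$ the following set is cofinal in $\kappa$:
$$Y(D):=\{\xi\in R\mid B_\xi\s D\ \&\ \forall\beta<\xi\ [\otp(B_\xi\setminus\beta)>\sigma]\}.$$
\end{lemma}
\begin{proof}
For $i<\lambda$ and a club $E\s\kappa$, let $Y^{i,E}(D)$ be the set $Y(D)$ that results from the choice $B_\xi:=g_\xi[i]\cap E\cap T$. Suppose that no such choice works. Then we can build a decreasing sequence of clubs $\langle D_j\mid j\le\lambda\rangle$ such that $Y^{i,D_j}(D_{j+1})$ is bounded in $\kappa$ for all $i,j<\lambda$.

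Club many $\xi<\kappa$ satisfy $\otp(D_\lambda\cap T\cap(\beta,\xi))>\sigma$ for all $\beta<\xi$. Pick such a $\xi\in R$ outside all of the above bounded sets. For each $\beta\in e_\xi$, choose a subset of $D_\lambda\cap T\cap(\beta,\xi)$ of ordertype $\sigma+1$. Since $\cf(\xi)<\lambda$, there is $i<\lambda$ such that $g_\xi[i]$ covers all the chosen sets. Since $|g_\xi[i]|<\lambda$, there is $j<\lambda$ with $g_\xi[i]\cap D_j=g_\xi[i]\cap D_{j+1}$. Then $\xi\in Y^{i,D_j}(D_{j+1})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
In Case~(i), let $R\s E^\kappa_{<\lambda}$ be a $\lambda$-nonreflecting stationary set of nonzero limit ordinals. In Case~(ii), let $R:=E^\kappa_\omega$. Apply Lemma~\ref{blocks}, and let $\mathcal F$ be generated by the sets $Y(D)\setminus\alpha$, for $D\s\kappa$ a club and $\alpha<\kappa$. The map $D\mapsto Y(D)$ commutes with intersections, so $\mathcal F$ is a $\kappa$-complete filter.

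Some sparse family hits $\mathcal F$: in Case~(i) take $\{R\}$, and in Case~(ii) use Lemma~\ref{squaresparse}. By Lemmas \ref{key} and~\ref{spread}, an array guesses $\mathcal F$. It is narrow, as $\lambda$ is a successor cardinal. By Lemma~\ref{select}, $\mathcal F$ is then guessed by an array $\vec G$ whose entries have at most one element. Define another array by
$$F_\delta(i):=\begin{cases}B_\xi\setminus(e_\delta(i)+1),&\text{if }G_\delta(i)=\{\xi\}\text{ and }\xi\in R;\\ \emptyset,&\text{otherwise.}\end{cases}$$
Given a club $D$, there is $\delta\in S$ such that $G_\delta(i)$ meets $Y(D)$ for stationarily many $i$. For each such $i$, $F_\delta(i)$ is a subset of $D\cap T$ of ordertype greater than $\sigma$. So the $C$-sequence that Lemma~\ref{convert} derives from $\vec F$ is as required.
\end{proof}

\section{When $\lambda$ is inaccessible}\label{secforcing}
In this section we assume $\gch$, and $\lambda$ is inaccessible. We fix a proper filter $\mathcal U$ over $\lambda$ that contains the clubs and is closed under diagonal intersections.

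\begin{defn}
A \emph{task} is a sequence $t=\langle(C_\delta,A_\delta)\mid\delta\in S\rangle$, where $C_\delta$ is a club in $\delta$ of ordertype $\lambda$ and $A_\delta\in\mathcal U$. Write $I_\delta(i):=\{C_\delta(j)\mid i<j<i+i\}$.

A set $d\s\kappa$ \emph{evades $t$ at $\delta$} iff for club many $i<\lambda$, one of the following holds:
\begin{itemize}
\item $d\cap I_\delta(i)=\emptyset$;
\item $i\in A_\delta$, and $d\cap I_\delta(i)$ consists of a single ordinal of cofinality $|i|^+$.
\end{itemize}
It \emph{evades $t$} iff it does so at every $\delta\in S$.
\end{defn}

The main result of this section implies Theorem~\ref{thmC}, by taking $A_\delta=\lambda$.

\begin{thm}\label{forcing}
There is a $\kappa^+$-cc forcing that adds no $\lambda$-sequences of ordinals, preserves $\gch$, and forces that every task is evaded by a club in $\kappa$.
\end{thm}

\subsection{The iteration}
Call $d\s\kappa$ \emph{compact} iff $d=\overline d$. Such a set is bounded in $\kappa$. For a task $t$, let $\mathbb Q(t)$ consist of the compact sets that evade $t$, ordered by end-extension. Evasion at $\delta$ depends only on a final segment of $d\cap\delta$, and it holds if $d\cap\delta$ is bounded in $\delta$. Therefore adding one point on top of a condition gives a condition, and so does taking the closure of the union of a descending sequence of fewer than $\lambda$ conditions.

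We iterate these posets with supports of size $\le\lambda$. A $\mathbb P_\alpha$-name is \emph{bounded by} $\epsilon<\kappa$ iff the trivial condition forces it to be a compact subset of $\epsilon+1$. Two such names are identified if the trivial condition forces them to be equal. Given $\mathbb P_\alpha$ and a $\mathbb P_\alpha$-name $\dot t_\alpha$ for a task, for all $\alpha<\beta$, let $\mathbb P_\beta$ consist of the functions $p$ with domain $\beta$ such that:
\begin{itemize}
\item each $p(\alpha)$ is a $\mathbb P_\alpha$-name bounded by some ordinal below $\kappa$;
\item for each $\alpha<\beta$, $p\restriction\alpha$ is in $\mathbb P_\alpha$ and forces $p(\alpha)\in\mathbb Q(\dot t_\alpha)$;
\item the \emph{support} $\{\alpha<\beta\mid p(\alpha)\neq\check\emptyset\}$ has size at most $\lambda$.
\end{itemize}
Let $q\le p$ iff $q\restriction\alpha\Vdash p(\alpha)\sq q(\alpha)$ for all $\alpha<\beta$. For every condition $p$, a single $\epsilon<\kappa$ bounds all its coordinates, and we then say that $\epsilon$ bounds $p$. The usual inductions on coordinates give the following.

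\begin{enumerate}[(P1)]
\item If $r\le p\restriction\alpha$ in $\mathbb P_\alpha$, then $r\cup p\restriction[\alpha,\beta)$ is a condition below $p$. So $\mathbb P_\alpha$ embeds completely into $\mathbb P_\beta$, and $p$ forces a value to a $\mathbb P_\alpha$-name iff $p\restriction\alpha$ forces that value.
\item A descending sequence $\langle p_j\mid j<\rho\rangle$ of limit length $\rho<\lambda$ has a \emph{canonical lower bound}, whose $\alpha^{\text{th}}$ coordinate names the closure of $\bigcup_{j<\rho}p_j(\alpha)$.
\end{enumerate}

Call $\mathbb P_\beta$ \emph{admissible} iff no $\mathbb P_\alpha$ with $\alpha<\beta$ adds a $\lambda$-sequence of ordinals. In that case $\kappa$, $S$ and $\mathcal U$ keep their properties in each of these intermediate extensions.

\subsection{Fusion}
The next lemma uses trees of conditions, a technique of Shelah \cite{Sh587} and Ros{\l}anowski--Shelah \cite{RS}. The idea of meeting dense sets only at a set of stages from a normal filter also appears in \cite{RS}. What is specific to our problem is the order in which the branches of a tree are treated. It ensures that each stage produces just one point that a coordinate taking part in the stage cannot avoid.

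\begin{lemma}\label{fusion}
Suppose that $\beta>0$, $\mathbb P_\beta$ is admissible, $p\in\mathbb P_\beta$, and $\mathfrak D$ is a family of at most $\lambda$ dense open subsets of $\mathbb P_\beta$. Then there are $q\le p$, $w\in[\beta]^{\le\lambda}$, and for each $\alpha\in w$ a $\mathbb P_\alpha$-name $\dot x_\alpha$ for a function from $\lambda$ to $\lambda$, with the following property.

If $\eta\le\beta$, and $r\in\mathbb P_\eta$ extends $q\restriction\eta$ and decides $\dot x_\alpha$ for all $\alpha\in w\cap\eta$, then for every $O\in\mathfrak D$ there is $s\in O$ with $r\le s\restriction\eta$.
\end{lemma}
\begin{proof}
By (P2), there is a decreasing sequence $\langle O_i\mid i<\lambda\rangle$ of dense open sets such that every member of $\mathfrak D$ includes one of them. Let $\theta_i:=|\omega+i|^+$. Then $\theta_i<\lambda$ and $\theta_i^{|\omega+i|}=\theta_i$.

We shall list coordinates $\langle\alpha_k\mid k<\lambda\rangle$, with repetitions allowed. In terms of this list, define for $i<\lambda$:
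\begin{itemize}
\item $w_i:=\{\alpha_k\mid k<i\}$ and $K_i:=\{(\alpha,j)\mid j<i,\ \alpha\in w_j\}$;
\item $X_i$, the set of functions $y$ on $K_i$ such that $y(\alpha,j)$ is an ordinal $\le\theta_j$ for all $(\alpha,j)\in K_i$.
\end{itemize}
Note that $|X_i|\le|X_{i+1}|\le\theta_i$. Call $y\in X_{i+1}$ \emph{active} iff $y(\alpha,i)<\theta_i$ for all $\alpha\in w_i$. The value $\theta_i$ will mean that the coordinate $\alpha$ does not grow at stage $i$.

For $y,z\in X_i$ and $\alpha<\beta$, write $y\equiv_\alpha z$ iff $y$ and $z$ agree at all $(\alpha',j)\in K_i$ with $\alpha'\le\alpha$. A \emph{tree on $X_i$} is a family of conditions $\langle p_y\mid y\in X_i\rangle$ such that $y\equiv_\alpha z$ implies $p_y(\alpha)=p_z(\alpha)$.

\begin{claim}
There are a list as above, trees $\langle p^i_y\mid y\in X_i\rangle$, and ordinals $\delta_i,\epsilon^i_k<\kappa$ (for $i<\lambda$ and $k\le\theta_i$), such that:
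\begin{enumerate}[(a)]
\item $p^0_\emptyset=p$, $\delta_i$ bounds $p^i_y$, and $p^i_y\le p^j_{y\restriction K_j}$ for $j<i$;
\item for limit $i>0$, $\delta_i=\sup_{j<i}\delta_j$, and $p^i_y$ is the canonical lower bound of $\langle p^j_{y\restriction K_j}\mid j<i\rangle$;
\item $\langle\epsilon^i_k\mid k\le\theta_i\rangle$ is strictly increasing and continuous, from $\delta_i$ to $\delta_{i+1}$;
\item $p^{i+1}_y\in O_i$ for every active $y\in X_{i+1}$;
\item for all $y\in X_{i+1}$ and $\alpha\in w_i$,
$$p^{i+1}_y\restriction\alpha\Vdash p^{i+1}_y(\alpha)\cap(\epsilon^i_{y(\alpha,i)}+1)=p^i_{y\restriction K_i}(\alpha);$$
\item $w:=\{\alpha_k\mid k<\lambda\}$ covers the support of every $p^i_y$.
\end{enumerate}
\end{claim}
\begin{proof}
We proceed by recursion on $i$. At each stage at most $\lambda$ new coordinates enter the supports, so bookkeeping secures~(f). At limit stages (b) dictates the construction, and the result is a tree because canonical lower bounds are computed coordinatewise.

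We describe the step from $i$ to $i+1$. List the active functions, with repetitions, as $\langle b_k\mid k<\theta_i\rangle$, in such a way that
\begin{equation}\label{eqorder}
b_k(\alpha,i)\le k\quad\text{for all }\alpha\in w_i.
\end{equation}
To do so, first list each active function cofinally often, and then replace each entry that violates \eqref{eqorder} by the zero function. As $|w_i|<\cf(\theta_i)$, every active function still appears.

We define a descending sequence of trees $\langle s^k_y\mid y\in X_{i+1}\rangle$ for $k\le\theta_i$, the $k^{\text{th}}$ of which is bounded by $\epsilon^i_k$. Start with $s^0_y:=p^i_{y\restriction K_i}$ and $\epsilon^i_0:=\delta_i$. At limits, take canonical lower bounds and suprema.

Given the $k^{\text{th}}$ tree, extend $s^k_{b_k}$ by adding the point $\epsilon^i_k+1$ at every coordinate in $w_i$. Extend the result to some $v_k\in O_i$, and let $\epsilon^i_{k+1}>\epsilon^i_k$ bound $v_k$. Put
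$$s^{k+1}_y(\alpha):=\begin{cases}v_k(\alpha),&\text{if }y\equiv_\alpha b_k;\\ s^k_y(\alpha),&\text{otherwise.}\end{cases}$$
For a given $y$, the set of $\alpha$ in the first case is an ordinal $\eta\le\beta$, and $v_k\restriction\eta\le s^k_{b_k}\restriction\eta=s^k_y\restriction\eta$. By (P1), $s^{k+1}_y$ is a condition below $s^k_y$. Since each $\equiv_\alpha$ is an equivalence relation, the new family is a tree.

Let $p^{i+1}_y:=s^{\theta_i}_y$ and $\delta_{i+1}:=\epsilon^i_{\theta_i}$. Clause~(d) holds because $s^{k+1}_{b_k}=v_k$. For Clause~(e), fix $y\in X_{i+1}$ and $\alpha\in w_i$.

$\br$ If no $k$ satisfies $y\equiv_\alpha b_k$, then the $\alpha^{\text{th}}$ coordinate of $s^k_y$ never changes. As it is bounded by $\delta_i$, (e) holds.

$\br$ Otherwise, take the least such $k$. Then $s^k_{b_k}(\alpha)=s^k_y(\alpha)=p^i_{y\restriction K_i}(\alpha)$, and $s^{k+1}_y\restriction(\alpha+1)=v_k\restriction(\alpha+1)$. So $p^{i+1}_y\restriction\alpha$ forces that $p^{i+1}_y(\alpha)$ end-extends $p^i_{y\restriction K_i}(\alpha)\cup\{\epsilon^i_k+1\}$. By \eqref{eqorder}, $y(\alpha,i)=b_k(\alpha,i)\le k$, and (e) follows.
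\end{proof}

Let $\delta:=\sup_{i<\lambda}\delta_i$, so that $\delta\in S$. We now define $\dot x_\alpha$ and $q(\alpha)$ for $\alpha\in w$, by describing their values in an extension by $\mathbb P_\alpha$. Let $C_\delta$, $A_\delta$ and $I_\delta(i)$ refer to the task $t_\alpha$. Let $c_\alpha$ be the club of infinite cardinals $i<\lambda$ with $C_\delta(i)=\delta_i$, and put
$$x_\alpha(i):=\begin{cases}\min\{k<\theta_i\mid I_\delta(i)\cap\delta_{i+1}\s\epsilon^i_k\},&\text{if }i\in c_\alpha\cap A_\delta;\\ \theta_i,&\text{otherwise.}\end{cases}$$
The minimum exists, since $|I_\delta(i)|<\theta_i=\cf(\delta_{i+1})$.

Call $y\in X_i$ \emph{correct below $\eta$} iff $y(\alpha',j)=x_{\alpha'}(j)$ for all $(\alpha',j)\in K_i$ with $\alpha'<\eta$. In the extension by $\mathbb P_\alpha$, correctness below $\alpha+1$ is defined. Some $y\in X_i$ has this property, since no short sequences were added. Let $d^\alpha_i$ be the value of the name $p^i_y(\alpha)$ for such a $y$. By the definition of a tree, it does not depend on $y$. Let $q(\alpha)$ name the closure of $\bigcup_{i<\lambda}d^\alpha_i$. This name is bounded by $\delta$. For $\alpha\notin w$, let $q(\alpha):=\check\emptyset$.

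\begin{claim}\label{master}
For every $\eta\le\beta$, $q\restriction\eta\in\mathbb P_\eta$. Moreover, if $i<\lambda$, $y\in X_i$, and $r\le q\restriction\eta$ forces that $y$ is correct below $\eta$, then $r\le p^i_y\restriction\eta$.
\end{claim}
\begin{proof}
We use induction on $\eta$. The limit case follows from (P1) and the definition of $\mathbb P_\eta$. The case $\eta=\alpha+1$ with $\alpha\notin w$ follows from~(f). So let $\eta=\alpha+1$, with $\alpha\in w_{i_0}$.

Let $G$ be $\mathbb P_\alpha$-generic with $q\restriction\alpha\in G$. Write $d_i:=d^\alpha_i$, and let $d$ be the value of $q(\alpha)$. By the induction hypothesis, $p^i_y\restriction\alpha\in G$ whenever $y\in X_i$ is correct below $\alpha+1$. So by (a) and~(b), $\langle d_i\mid i<\lambda\rangle$ is a descending sequence in $\mathbb Q(t_\alpha)$, with $d_i\s\delta_i+1$, in which each limit term is the closure of the union of the earlier ones. By~(e),
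\begin{equation}\label{eqstep}
d_{i+1}\cap(\epsilon^i_{x_\alpha(i)}+1)=d_i\quad\text{for all }i\ge i_0.
\end{equation}
In particular, from stage $i\ge i_0$ on, points are added only above $\delta_i$. Hence $d\cap(\delta_i+1)=d_i$ for all $i\ge i_0$. It follows that $d$ evades $t_\alpha$ at every point of $S$ other than $\delta$.

To verify evasion at $\delta$, let $i\in c_\alpha\setminus i_0$ and $i':=\min(c_\alpha\setminus(i+1))$. As $i+i<i'$, we have $I_\delta(i)\s(\delta_i,\delta_{i'})$. For $i<j<i'$ we have $x_\alpha(j)=\theta_j$, and so $d_{j+1}=d_j$ by \eqref{eqstep}. Thus $d_{i'}=d_{i+1}$, and another use of \eqref{eqstep} gives
$$d\cap I_\delta(i)=d_{i+1}\cap I_\delta(i)\s I_\delta(i)\cap(\epsilon^i_{x_\alpha(i)},\delta_{i+1}].$$
If $i\notin A_\delta$, the interval on the right is empty. If $i\in A_\delta$, then by the choice of $x_\alpha(i)$ the right-hand side is included in $\{\delta_{i+1}\}$, and $\cf(\delta_{i+1})=\theta_i=|i|^+$. So $d\in\mathbb Q(t_\alpha)$, and $q\restriction\eta$ is a condition.

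Finally, suppose that $r\le q\restriction\eta$ forces $y\in X_i$ to be correct below $\alpha+1$. By (P1), so does $r\restriction\alpha$. Hence $r\restriction\alpha\le p^i_y\restriction\alpha$, and $r\restriction\alpha$ forces $p^i_y(\alpha)=d^\alpha_i\sq q(\alpha)\sq r(\alpha)$.
\end{proof}

Taking $\eta=\beta$ and $i=0$, we get $q\le p$. Now let $\eta$, $r$ and $O$ be as in the statement of the lemma. For $\alpha\in w\cap\eta$, let $x_\alpha$ be the value that $r$ forces to $\dot x_\alpha$. For $\alpha\in w\setminus\eta$, let $x_\alpha$ be the zero function.

For every $\alpha\in w$, the set $H_\alpha:=\{i<\lambda\mid x_\alpha(i)<\theta_i\}$ is in $\mathcal U$. Indeed, if $\alpha<\eta$, it is forced to be the intersection of a member of $\mathcal U$ with the club $c_\alpha$, which lies in the ground model by admissibility. So we may pick $i\in\bigtriangleup_{k<\lambda}H_{\alpha_k}$ large enough that $O_i\s O$. Define $y\in X_{i+1}$ by $y(\alpha,j):=x_\alpha(j)$. Then $y$ is active, so $s:=p^{i+1}_y$ is in $O$. By Claim~\ref{master}, $r\le s\restriction\eta$.
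\end{proof}

It remains to decide all the names $\dot x_\alpha$ at once. As in Shelah's iterations that add no bounded subsets of $\kappa$ (see \cite{Sh587}), we exploit the fact that conditions meet no constraint at limits of small cofinality.

\begin{lemma}\label{distributive}
An admissible $\mathbb P_\beta$ adds no $\lambda$-sequences of ordinals.
\end{lemma}
\begin{proof}
We may assume that $\beta>0$. Let $p\in\mathbb P_\beta$, and let $\mathfrak D_0$ be a family of at most $\lambda$ dense open sets. Apply Lemma~\ref{fusion} to $p$ and $\mathfrak D_0$, obtaining $q_0$, $w^0$ and $\langle\dot x^0_\alpha\mid\alpha\in w^0\rangle$.

Given $q_n$, $w^n$ and $\langle\dot x^n_\alpha\mid\alpha\in w^n\rangle$, let $O^n_\alpha$ be the set of conditions that decide $\dot x^n_\alpha$. It is dense and open, since $\mathbb P_\alpha$ adds no $\lambda$-sequences. Apply the lemma to $q_n$ and $\mathfrak D_{n+1}:=\{O^n_\alpha\mid\alpha\in w^n\}$ to obtain the objects with index $n+1$. By (P2), there is a condition $r$ below every $q_n$.

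We claim that $r$ decides $\dot x^n_\alpha$ for all $n<\omega$ and $\alpha\in w^n$. If not, choose a counterexample $(n,\alpha)$ with $\alpha$ least. Then $r\restriction\alpha$ decides $\dot x^{n+1}_{\alpha'}$ for every $\alpha'\in w^{n+1}\cap\alpha$. By the choice of $q_{n+1}$, there is $s\in O^n_\alpha$ with $r\restriction\alpha\le s\restriction\alpha$. But $\dot x^n_\alpha$ is a $\mathbb P_\alpha$-name, so $s\restriction\alpha$ decides it, and hence so does $r$. This is a contradiction.

Now the choice of $q_0$, with $\eta=\beta$, shows that $r$ belongs to every member of $\mathfrak D_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forcing}]
By Lemma~\ref{distributive} and induction, the iteration can be continued with any choice of names for tasks, and it never adds $\lambda$-sequences of ordinals. We use an iteration of length $\kappa^+$.

Call a condition \emph{flat} iff all its coordinates are check names. The flat conditions are dense in each $\mathbb P_\beta$. Indeed, given $p_0$, choose $p_{n+1}\le p_n$ that forces a value $d^n_\alpha$ to $p_n(\alpha)$ for every $\alpha<\beta$. This is possible because the support of $p_n$ has size at most $\lambda$. Let $q(\alpha)$ be the check name of the closure of $\bigcup_{n<\omega}d^n_\alpha$. By induction on $\alpha\le\beta$, $q\restriction\alpha$ is a condition below each $p_n\restriction\alpha$.

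Two flat conditions that agree on the intersection of their supports are compatible, as their coordinatewise union extends both. There are $\kappa$ compact sets and $\kappa^\lambda=\kappa$, so the $\Delta$-system lemma gives the $\kappa^+$-cc. Moreover, $\mathbb P_\beta$ has a dense subset of size at most $\kappa$ for $\beta<\kappa^+$, and one of size $\kappa^+$ for $\beta=\kappa^+$. Hence all cofinalities are preserved, and counting nice names shows that $\gch$ is preserved.

A task in the final extension is a subset of the ground model's $H(\kappa)$, a set of size $\kappa$. By the chain condition and the bound on supports, it appears at a stage below $\kappa^+$. Each such stage has at most $\kappa^+$ nice names for subsets of $H(\kappa)$ built from flat conditions. So the usual bookkeeping ensures that every task of the final extension is $t_\alpha$ for some $\alpha<\kappa^+$.

Let $D$ be the union of the values of $p(\alpha)$, for $p$ in the generic filter. By density, $D$ is unbounded in $\kappa$. Each of these values is a compact initial segment of $D$ that evades $t_\alpha$. So $D$ is a club that evades $t_\alpha$.
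\end{proof}

\subsection{Applications}
\begin{cor}\label{apps}
The following hold in the model of Theorem~\ref{forcing}.
\begin{enumerate}[(1)]
\item Question~\ref{qSh} has a negative answer at $\lambda$.
\item For every sequence $\langle C_\delta\mid\delta\in S\rangle$ of clubs $C_\delta\s\delta$ of arbitrary ordertypes, there is a club $D\s\kappa$ such that for every $\delta\in S$, the set $\{\beta<\delta\mid\min(C_\delta\setminus(\beta+1))\in D\cap S\}$ is nonstationary in $\delta$.
\item Suppose that $\mathcal U$ is a normal measure. For every $\lambda$-bounded $C$-sequence over $S$ and all maps $\langle h_\delta:\lambda\rightarrow2\mid\delta\in S\rangle$, there is a club $D\s\kappa$ such that for every $\delta\in S$, for some $\tau<2$, the set $\{i<\lambda\mid h_\delta(i)=\tau\ \&\ C_\delta(i+1)\in D\}$ is nonstationary.
\end{enumerate}
\end{cor}
\begin{proof}
(1) For infinite $i$, both $C_\delta(i+1)$ and $C_\delta(i+2)$ belong to $I_\delta(i)$.

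(2) Apply Lemma~\ref{convert} to the array $F_\delta(i):=\{\min(C_\delta\setminus(e_\delta(i)+1))\}$. Let $D$ evade the resulting $\lambda$-bounded sequence, with $A_\delta=\lambda$. Then for each $\delta$, for club many $i$, the set $F_\delta(i)\cap D$ has no element of cofinality $\lambda$.

(3) Choose $A_\delta\in\mathcal U$ on which $h_\delta$ is constant, and let $D$ evade the resulting task. For a given $\delta$, let $\tau$ be the colour omitted on $A_\delta$.
\end{proof}

Question~6.6 of \cite{IR} asks whether guessing relative to a set $T$ at unboundedly many positions can always be upgraded to guessing at a stationary set of positions of some fixed cofinality. For $T=S$, the former holds in $\zfc$ by \cite[Claim~2.4]{Sh365}, so Clause~(2) gives a negative answer. Clause~(3) shows that the partition theorems \cite[Theorems C and~D]{IR} need some hypothesis on $\lambda$, even for two colours and the nonstationary ideal.

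\begin{cor}
The following are equiconsistent over $\zfc$:
\begin{enumerate}[(1)]
\item there is an inaccessible cardinal;
\item $\gch$ holds, and Question~\ref{qSh} has a negative answer at some regular uncountable cardinal;
\item Question~\ref{qSh} has a negative answer at some regular uncountable cardinal.
\end{enumerate}
\end{cor}
\begin{proof}
Given (1), apply Theorem~\ref{thmC} over $L$ to get (2), which implies (3). Suppose that (3) holds at $\lambda$. If $\lambda$ is a limit cardinal, then it is inaccessible in $L$. If it is a successor cardinal, then $\square(\lambda^+)$ fails by Theorem~\ref{thmB}, and so $\lambda^+$ is weakly compact in $L$.
\end{proof}

We have not decided the successor case in $\zfc$, with or without $\gch$.

\begin{question}
Is a negative answer to Question~\ref{qSh} at $\lambda=\aleph_1$ consistent, relative to a weakly compact cardinal?
\end{question}

\end{document}
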